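\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HM}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Hersch's inequality for convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $m$-dimensional closed convex hypersurface of the Euclidean or the hyperbolic space.
For $m\ge 5$ we prove that the first nonzero eigenvalue of the Laplacian of $M$ is at most that of the round sphere with the same volume, with equality only for geodesic spheres.
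This extends Hersch's isoperimetric inequality to higher dimensions without any assumption on the conformal class.
The same bound holds for the harmonic mean of the first $m-1$ nonzero eigenvalues, and no smoothness is required.
For $m=4$ and $m=3$ we obtain it up to the factors $245/243$ and $32/25$, respectively.
\end{abstract}

\maketitle

\section{Introduction}
A basic problem in spectral geometry is to decide in which classes of manifolds of given volume the round sphere has the largest first eigenvalue.
In this paper we study this problem for convex hypersurfaces.

\subsection{Conformal and extrinsic upper bounds}
For a closed connected Riemannian manifold $M$ of dimension $m$, we denote the volume by $V(M)$ and the eigenvalues of the Laplacian by
\[
0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to+\infty .
\]
We write
\[
\HM(\lambda_1,\dots,\lambda_j)=\frac{j}{\lambda_1^{-1}+\dots+\lambda_j^{-1}}
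\]
for the harmonic mean, which is never smaller than $\lambda_1$.
The unit sphere $\Sp^m$ has $\lambda_1=\dots=\lambda_{m+1}=m$.
The starting point of the subject is the following theorem.

\begin{thm}[Hersch \cite{Her70}]\label{thm-Her}
If $M$ is diffeomorphic to $\Sp^2$, then
\[
\lambda_1\le \HM(\lambda_1,\lambda_2,\lambda_3)\le \frac{8\pi}{V(M)},
\]
and the upper bound is attained only by round metrics.
\end{thm}

The corresponding statement for $\lambda_1$ in dimension $m$ would be
\begin{equation}\label{eq-Her}
\lambda_1\le m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m}.
\end{equation}
For $m\ge3$ this is false in general.
Colbois and Dodziuk \cite{CD94} showed that $\lambda_1V(M)^{2/m}$ is unbounded on the space of metrics of any closed manifold of dimension at least three, and it remains unbounded among hypersurfaces of $\R^{m+1}$, see \cite{CDE10}.

Two kinds of substitutes are classical.
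Li and Yau \cite{LY82} for $m=2$, and El Soufi and Ilias \cite{ESI86} in general, proved \eqref{eq-Her} with the conformal volume of $M$ in place of $V(\Sp^m)$.
This gives \eqref{eq-Her} itself for metrics conformal to the round one.
For a closed submanifold of the simply connected space form $\R^{n}(c)$ of curvature $c$, with mean curvature vector $\mathbf H$, one has the Reilly inequality \cite{Rei77,ESI92}
\begin{equation}\label{eq-Rei}
\lambda_1\le\frac{m}{V(M)}\int_M\bigl(c+|\mathbf H|^2\bigr).
\end{equation}
Chen \cite{Che22} showed that in both estimates $\lambda_1$ can be replaced by $\HM(\lambda_1,\dots,\lambda_m)$.
For other recent results on reciprocal sums of eigenvalues we refer to \cite{XW23,HLT26,WZ26}.

\subsection{The sharp upper bound for convex hypersurfaces}
By a \emph{closed convex hypersurface} we mean the boundary of a compact convex set with nonempty interior.
It need not be smooth, see Sect.~\ref{Sect2.1}.
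For $m\ge3$ such a hypersurface is in general not conformally flat, and the right side of \eqref{eq-Rei} becomes arbitrarily large when it approaches a polytope.
Nevertheless, Colbois, Dryden and El Soufi found a bound in terms of the volume alone.

\begin{thm}[\cite{CDE10}]\label{thm-CDE}
Every smooth closed convex hypersurface $M$ of $\R^{m+1}$ satisfies
\[
\lambda_1\le A(m)\,m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m},\qquad A(m)=\frac{(m+2)V(\Sp^m)}{2V(\Sp^{m-1})}.
\]
\end{thm}

Here $A(3)=5\pi/4$, $A(4)=4$, and $A(m)$ grows like $\sqrt m$.
This leaves open the question whether $A(m)$ can be replaced by $1$, that is, whether Hersch's inequality \eqref{eq-Her} holds for all convex hypersurfaces.
To our knowledge the answer was not known in any dimension $m\ge3$.
Our main result gives an affirmative answer for every $m\ge5$.
It also covers the hyperbolic space.

\begin{thm}\label{thm-main}
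Let $m\ge5$ and let $M$ be a closed convex hypersurface of $\R^{m+1}(c)$, where $c=0$ or $c=-1$. Then
\begin{equation}\label{eq-main}
\lambda_1\le\HM(\lambda_1,\dots,\lambda_{m-1})\le m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m}.
\end{equation}
The second inequality is an equality if and only if $M$ is a geodesic sphere.
In particular, geodesic spheres are the only maximizers of $\lambda_1$ among closed convex hypersurfaces of given volume.
\end{thm}

The proof gives an explicit remainder.
There is a point $o$ inside $M$ such that
\begin{equation}\label{eq-rem}
m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m}-\HM(\lambda_1,\dots,\lambda_{m-1})
\ge\frac{1}{700\,V(M)}\int_M\frac{|\nu-\partial_r|^4}{s(r)^2}.
\end{equation}
Here $\nu$ is the outer unit normal, $r$ is the distance from $o$, and $s(r)$ equals $r$ for $c=0$ and $\sinh r$ for $c=-1$.

Combining Theorem \ref{thm-main} with the isoperimetric inequality of $\R^{m+1}(c)$, we can also prescribe the enclosed volume.

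\begin{cor}\label{cor}
Let $m\ge5$ and $c\in\{0,-1\}$.
Let $K\subset\R^{m+1}(c)$ be a compact convex set with nonempty interior, and let $B$ be a geodesic ball with the same volume.
Then the eigenvalues of $\partial K$ satisfy $\HM(\lambda_1,\dots,\lambda_{m-1})\le\lambda_1(\partial B)$, with equality if and only if $K$ is a geodesic ball.
\end{cor}

\begin{rem}\label{rem-compare}
Let $c=0$ and define $R$ by $V(M)=R^mV(\Sp^m)$, so that the bound in \eqref{eq-main} is $m/R^2$.

(1) For a smooth convex hypersurface, Minkowski's inequality says that the mean value of $|\mathbf H|$ is at least $1/R$.
Hence \eqref{eq-main} is stronger than \eqref{eq-Rei} in this class.

(2) The coordinate functions, which are the test functions behind \eqref{eq-Rei} and Theorem \ref{thm-CDE}, give $\lambda_1\le mV(M)/\int_M|x|^2$ when the center of mass is at the origin.
Together with an inequality of Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21}, this already yields the Euclidean bound $\lambda_1(\partial K)\le\lambda_1(\partial B)$ of Corollary \ref{cor}.
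It does not yield \eqref{eq-Her}, because the sphere does not minimize $\int_M|x|^2$ among convex hypersurfaces with given $V(M)$ (cf.~\cite{FLL07}).
Indeed, let $Y$ be an even spherical harmonic with eigenvalue $\mu>0$ and mean square $1$.
The hypersurface $\{r=1+\varepsilon Y\}$ is convex for small $\varepsilon$ and satisfies
\[
\frac{1}{R^2V(M)}\int_M|x|^2=1+\Bigl(m+2-\frac{\mu}{m}\Bigr)\varepsilon^2+O(\varepsilon^3),
\]
where the coefficient of $\varepsilon^2$ is negative for large $\mu$.
\end{rem}

\subsection{Dimensions three and four}
In the two remaining dimensions our method falls short of the conjectural constant, although for $m=4$ it misses it by less than one percent.

\begin{thm}\label{thm-low}
Let $m\in\{3,4\}$ and let $M$ be a closed convex hypersurface of $\R^{m+1}(c)$, where $c=0$ or $c=-1$. Then
\[
\HM(\lambda_1,\dots,\lambda_{m-1})\le C_m\,m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m},
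\qquad C_3=\frac{32}{25},\quad C_4=\frac{245}{243}.
\]
\end{thm}

We do not know whether $C_3$ and $C_4$ can be replaced by $1$.
Nor do we know whether \eqref{eq-main} holds for the harmonic mean of the first $m$ or $m+1$ nonzero eigenvalues, as Theorem \ref{thm-Her} would suggest.

\subsection{The method}
Our test functions are the components of the radial projection $F:M\to\Sp^m$ from a suitable interior point.
If $F$ were conformal, H\"older's inequality would bound its energy by $mV(\Sp^m)^{2/m}V(M)^{1-2/m}$, exactly as in \cite{ESI86}.
In general $F$ is not conformal, and its distortion increases the energy.
On the other hand, H\"older's inequality is strict when the Jacobian of $F$ is not constant.
On a polytope with many small facets these two effects have the same order of magnitude, so the numerical constants matter.
We show that convexity makes the second effect dominate when $m\ge5$.
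To do so we insert into the Hsiung--Minkowski formula a weight depending on both the distance from $o$ and the angle between $\nu$ and $\partial_r$.
This reduces the energy bound to two inequalities for a function of one variable.

\medskip
The paper is organized as follows.
Sect.~\ref{Sect-2} collects the facts we need about the radial projection and the weighted Hsiung--Minkowski formula.
In Sect.~\ref{Sect-3} we prove a family of sharp integral inequalities for convex hypersurfaces, which is the main step.
Theorem \ref{thm-main} is proved in Sect.~\ref{Sect-4} and Theorem \ref{thm-low} in Sect.~\ref{Sect-5}.

\section{Preliminaries}\label{Sect-2}
From now on $m\ge3$, $c\in\{0,-1\}$, $N=\R^{m+1}(c)$, and $M=\partial K$, where $K\subset N$ is compact and convex with nonempty interior.
In polar coordinates around a point $o$, the metric of $N$ is
\[
dr^2+s(r)^2g_{\Sp^m},\qquad
s(r)=\begin{cases}r,&c=0,\\ \sinh r,&c=-1,\end{cases}
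\]
where $\Sp^m$ is the unit sphere of $T_oN$.
Note that $s'>0$ and $s''\ge0$.

\subsection{The radial projection}\label{Sect2.1}
Define
\[
F(x)=\frac{\exp_o^{-1}(x)}{r(x)}\in\Sp^m,\qquad x\ne o .
\]
Suppose that $o$ is an interior point of $K$.
Then $M$ is the radial graph of a positive Lipschitz function $\rho$ on $\Sp^m$, and $F:M\to\Sp^m$ is a bi-Lipschitz homeomorphism.
For $c=-1$ this follows from the Euclidean statement by passing to the Klein model centered at $o$, in which hyperbolic convex sets are Euclidean convex sets.

In particular, $H^1(M)$ is defined and embeds compactly into $L^2(M)$.
So the quadratic form $\int_M|\nabla f|^2$ has a discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$, even if $M$ is not smooth.
If $\{\varphi_j\}_{j\ge0}$ is a corresponding orthonormal basis of eigenfunctions, then
\begin{equation}\label{eq-vc}
\lambda_i\int_Mf^2\le\int_M|\nabla f|^2
\quad\text{for all $f\in H^1(M)$ with $\int_Mf\varphi_j=0$, $0\le j<i$.}
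\end{equation}

The outer unit normal $\nu$ exists almost everywhere, and we set
\begin{equation}\label{eq-u}
u=\langle\partial_r,\nu\rangle=\Bigl(1+\frac{|\nabla^{\Sp^m}\rho|^2}{s(\rho)^2}\Bigr)^{-1/2}\in(0,1].
\end{equation}
The differential of $F$ annihilates $\partial_r$ and multiplies lengths in $\partial_r^\perp$ by $1/s$.
Hence its restriction to $T_xM$ has the singular values
\[
\underbrace{1/s,\ \dots,\ 1/s}_{m-1},\ u/s .
\]
It follows that for every unit vector $E\in T_oN$,
\begin{equation}\label{eq-grad}
|\nabla F|^2=\frac{m-1+u^2}{s^2},\qquad
|\nabla\langle F,E\rangle|^2\le\frac1{s^2}\le\frac{|\nabla F|^2}{m-1}.
\end{equation}
The Jacobian of $F$ is $u/s^m$, and therefore
\begin{equation}\label{eq-jac}
\int_M\frac{u}{s^m}=V(\Sp^m).
\end{equation}

\subsection{The test functions}
We center $F$ by moving the point $o$, in the manner of Weinberger \cite{Wei56}.
The passage from $\lambda_1$ to a harmonic mean follows the argument of \cite{XW23} and \cite{Che22}.

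\begin{lem}\label{lem-test}
There is an interior point $o$ of $K$ whose radial projection satisfies
\[
\HM(\lambda_1,\dots,\lambda_{m-1})\,V(M)\le\int_M|\nabla F|^2 .
\]
\end{lem}

\begin{proof}
The function $o\mapsto\int_Md(o,x)\,dv(x)$ is continuous and proper on $N$.
Since points have measure zero in $M$, dominated convergence shows that it is differentiable with gradient $-\int_MF$.
Let $o$ be a minimum point, so that $\int_MF=0$.
If $o$ were not an interior point of $K$, then $K$ would lie on one side of a totally geodesic hyperplane through $o$.
For one of the unit normals $E$ of this hyperplane at $o$, the function $\langle F,E\rangle$ would be nonnegative on $M\setminus\{o\}$ and positive on a nonempty open subset.
This contradicts $\int_MF=0$, so $o$ is an interior point.

Choose an orthonormal basis $E_1,\dots,E_{m+1}$ of $T_oN$ such that
\[
\int_M\varphi_jF\in\operatorname{span}\{E_1,\dots,E_j\}\quad\text{for } j=1,\dots,m .
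\]
Then $F^i=\langle F,E_i\rangle$ is orthogonal to $\varphi_0,\dots,\varphi_{i-1}$.
Put $e_i=\int_M|\nabla F^i|^2$ and $e=\sum_ie_i=\int_M|\nabla F|^2$.
By \eqref{eq-grad} we have $e_i\le e/(m-1)$.
Using $\sum_i(F^i)^2=1$ and \eqref{eq-vc}, we get
\[
V(M)\le\sum_{i=1}^{m+1}\frac{e_i}{\lambda_i}
\le\frac{e}{\lambda_{m-1}}+\sum_{i=1}^{m-1}e_i\Bigl(\frac1{\lambda_i}-\frac1{\lambda_{m-1}}\Bigr)
\le\frac{e}{m-1}\sum_{i=1}^{m-1}\frac1{\lambda_i}.\qedhere
\]
\end{proof}

\subsection{A weighted Hsiung--Minkowski formula}
Let $o$ be any interior point of $K$.
Fix a number $R>0$ and consider on $M$ the function
\[
t=\frac{R^2}{s(r)^2}.
\]
For a $C^1$ function $\psi=\psi(t,u)$ on $(0,\infty)\times(0,1]$ we define
\begin{equation}\label{eq-L}
\LL\psi=m\psi-(1-u^2)\bigl(2t\,\psi_t+u\,\psi_u\bigr).
\end{equation}
The next lemma is a weighted form of the Hsiung--Minkowski formula \cite{Hsi54}; see \cite{Kwo16} for general formulae with weights.
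The sign conditions on $\psi$ allow us to discard all terms containing the second fundamental form.

\begin{lem}\label{lem-HM}
If $\psi\ge0$ and $\psi_u\le0$, then
\[
\int_M(\LL\psi)(t,u)\ge0 .
\]
\end{lem}

\begin{proof}
Assume first that $M$ is smooth.
By convexity, the shape operator $S=\bar\nabla\nu$ is positive semidefinite, where $\bar\nabla$ is the connection of $N$.
The vector field $X=s\,\partial_r$ satisfies $\bar\nabla_vX=s'v$ for all $v$.
We have $\langle X,\nu\rangle=su$, and we denote the tangential part of $X$ by $Z=X-su\,\nu$.
Then
\[
\dive Z=ms'-su\tr S,\qquad Z(r)=s(1-u^2),\qquad Z(su)=\langle SZ,Z\rangle .
\]
The last two identities give
\[
Z(t)=-2t\,s'(1-u^2),\qquad Z(u)=\frac{\langle SZ,Z\rangle}{s}-u\,s'(1-u^2).
\]
Consequently,
\[
\dive\Bigl(\frac{\psi}{s'}Z\Bigr)
=\LL\psi-\frac{su\,\psi}{s'}\tr S+\frac{\psi_u}{ss'}\langle SZ,Z\rangle-\frac{ss''}{(s')^2}(1-u^2)\psi .
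\]
Each of the last three terms, taken with its sign, is nonpositive.
Integrating over $M$ proves the lemma in the smooth case.

In general, choose convex bodies $K_j$ with smooth boundaries that converge to $K$ in the Hausdorff distance \cite[Sect.~3.4]{Sch14}; for $c=-1$ we do this in the Klein model centered at $o$.
Their gauge functions with respect to $o$ are convex and converge locally uniformly to that of $K$.
Hence their gradients are uniformly bounded and converge at every point where the limit is differentiable.
For the radial functions this means that $\rho_j\to\rho$ uniformly, and that $\nabla\rho_j\to\nabla\rho$ boundedly and almost everywhere on $\Sp^m$.
We have
\[
\int_M(\LL\psi)(t,u)=\int_{\Sp^m}(\LL\psi)(t,u)\,\frac{s^m}{u},
\]
and by \eqref{eq-u} the last integrand is a continuous function of $\rho$ and $|\nabla\rho|$.
Keeping $R$ fixed, we pass to the limit by dominated convergence.
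\end{proof}

\section{An integral inequality for convex hypersurfaces}\label{Sect-3}
In this section we construct the weights for Lemma \ref{lem-HM}.
They depend on one auxiliary function.

\begin{defn}\label{def-adm}
A $C^1$ function $a:[0,1]\to(0,1]$ is called \emph{admissible} if $a'\ge0$ and
\begin{equation}\label{eq-adm}
(1-u^2)\frac{a'(u)}{a(u)}\le2\bigl(a(u)^{m/2}-u\bigr)\quad\text{for all } u\in[0,1].
\end{equation}
To such a function we associate
\begin{equation}\label{eq-W}
W_a(u)=\frac{m-2+2u\,a(u)^{m/2}}{a(u)} .
\end{equation}
\end{defn}

Taking $u=1$ in \eqref{eq-adm} gives $a(1)=1$ and $W_a(1)=m$.
So the following inequality is an equality for geodesic spheres centered at $o$.

\begin{prop}\label{prop-key}
Let $m\ge3$, let $a$ be admissible, and let $o$ be any interior point of $K$. Then
\begin{equation}\label{eq-key}
\frac1{V(M)}\int_M\frac{W_a(u)}{s^2}\le m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m}.
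\end{equation}
\end{prop}

\begin{proof}
Consider
\[
g(\tau)=2\tau^{m/2}-m\tau+m-2=(m-2)(1-\tau)+2(\tau^{m/2}-\tau),\qquad\tau>0 .
\]
This function is convex with $g(1)=g'(1)=0$.
Thus it is nonnegative, and it is increasing on $[1,\infty)$.
Moreover,
\begin{equation}\label{eq-g}
\tau g'(\tau)=m(\tau^{m/2}-\tau).
\end{equation}
Write $\tau=t/a(u)$ and set
\[
\psi(t,u)=\begin{cases}g(\tau)/m,&\tau\ge1,\\ 0,&\tau\le1.\end{cases}
\]
Then $\psi$ is $C^1$ and nonnegative, and $\psi_u\le0$ because $a'\ge0$.

\smallskip
\textbf{Claim.} For all $t>0$ and $u\in(0,1]$,
\begin{equation}\label{eq-claim}
\LL\psi\le m-2+2u\,t^{m/2}-W_a(u)\,t .
\end{equation}

Substituting $t=a\tau$ and using \eqref{eq-W}, we see that the right side of \eqref{eq-claim} equals
\begin{equation}\label{eq-rhs}
(m-2)(1-\tau)+2u\,a^{m/2}\,(\tau^{m/2}-\tau).
\end{equation}
If $\tau\le1$, then $\LL\psi=0$.
In this case $\tau^{m/2}-\tau\le0$ and $ua^{m/2}\le1$, so \eqref{eq-rhs} is at least $g(\tau)\ge0$.

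If $\tau\ge1$, then \eqref{eq-g} gives
\[
2t\,\psi_t+u\,\psi_u=\Bigl(2-\frac{ua'}{a}\Bigr)(\tau^{m/2}-\tau).
\]
Inserting this into \eqref{eq-L}, we find
\begin{align*}
\LL\psi&=g(\tau)-(1-u^2)\Bigl(2-\frac{ua'}{a}\Bigr)(\tau^{m/2}-\tau)\\
&=(m-2)(1-\tau)+u\Bigl(2u+(1-u^2)\frac{a'}{a}\Bigr)(\tau^{m/2}-\tau).
\end{align*}
Now $\tau^{m/2}-\tau\ge0$, so by \eqref{eq-adm} this is at most \eqref{eq-rhs}.
The claim is proved.

\smallskip
Choose $R$ so that $V(M)=R^mV(\Sp^m)$.
Then \eqref{eq-jac} reads $\int_Mu\,t^{m/2}=V(M)$.
Integrating \eqref{eq-claim} over $M$ and applying Lemma \ref{lem-HM}, we obtain
\[
\int_MW_a(u)\,t\le(m-2)V(M)+2V(M)=mV(M).
\]
Dividing by $R^2V(M)$ gives \eqref{eq-key}.
\end{proof}

\section{Proof of the sharp upper bound}\label{Sect-4}
In this section we prove Theorem \ref{thm-main}.
In view of \eqref{eq-grad} and Proposition \ref{prop-key}, we need an admissible function with $W_a(u)\ge m-1+u^2$.
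Here and in the next section we use the notation
\[
y=1-u\in[0,1],\qquad q=1-u^2=y(2-y)\in[0,1].
\]

\subsection{The choice of the admissible function}
\begin{lem}\label{lem-a}
Let $m\ge5$, and put
\[
a=\Lambda^{-2/m},\qquad\Lambda=1+\tfrac23\,y(1+y).
\]
Then $a$ is admissible and
\begin{equation}\label{eq-Wa}
W_a(u)\ge m-1+u^2+\frac{(1-u)^2}{175}.
\end{equation}
\end{lem}

\begin{proof}
We have $1\le\Lambda\le7/3$, and $\Lambda$ is increasing in $y$.
Hence $0<a\le1$ and $a'\ge0$.
Since $a'/a=\frac2m\Lambda_y/\Lambda$, condition \eqref{eq-adm} is equivalent to
\begin{equation}\label{eq-adm2}
q\,\Lambda_y\le m(1-u\Lambda).
\end{equation}
Direct computation gives
\[
q\,\Lambda_y=\frac y3(4+6y-4y^2),\qquad 1-u\Lambda=\frac y3(1+2y^2).
\]
For $m\ge5$ we have
\[
m(1+2y^2)-(4+6y-4y^2)\ge1-6y+14y^2>0,
\]
because the last quadratic has negative discriminant.
So $a$ is admissible.

To prove \eqref{eq-Wa}, we write $W_a-(m-1+u^2)=\Lambda^{2/m}D_m$, where
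\begin{align*}
D_m&=m-2+\frac{2u}{\Lambda}-(m-q)\Lambda^{-2/m}\\
&=m\bigl(1-\Lambda^{-2/m}\bigr)+q\Lambda^{-2/m}-2+\frac{2u}{\Lambda}.
\end{align*}
The function $\Lambda$ does not depend on $m$.
Both $\Lambda^{-2/m}$ and
\[
m\bigl(1-\Lambda^{-2/m}\bigr)=\int_0^{2\log\Lambda}e^{-\xi/m}\,d\xi
\]
are nondecreasing in $m$.
Thus $D_m\ge D_5$, and it suffices to show that $D_5\ge y^2/175$.

Let $z=\Lambda-1=\frac23y(1+y)$.
Taylor's formula gives
\[
\Lambda^{3/5}=1+\frac35z-\frac3{25}z^2\int_0^12(1-\xi)(1+\xi z)^{-7/5}\,d\xi .
\]
The probability measure $2(1-\xi)\,d\xi$ on $[0,1]$ has mean $1/3$.
By Jensen's inequality, the integral is at least $(1+z/3)^{-7/5}$.
Since $z/3\le y$, it is therefore at least $(1+y)^{-2}$.
As $z^2(1+y)^{-2}=\frac49y^2$, we conclude that
\[
\Lambda^{3/5}\le1+\frac35z-\frac4{75}y^2 .
\]
It follows that
\begin{align*}
\Lambda D_5&=3\Lambda+2u-(5-q)\Lambda^{3/5}\\
&\ge5+3z-2y-(5-q)\Bigl(1+\frac35z-\frac4{75}y^2\Bigr)\\
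&=-y^2+\frac35\,qz+\frac4{75}(5-q)y^2 .
\end{align*}
Finally, $qz=\frac23y^2(2+y-y^2)\ge\frac43y^2$ and $5-q\ge4$. Therefore
\[
\Lambda D_5\ge\Bigl(-1+\frac45+\frac{16}{75}\Bigr)y^2=\frac{y^2}{75}.
\]
Since $\Lambda\le7/3$, we get $D_5\ge y^2/175$.
\end{proof}

\subsection{The inequality in \eqref{eq-main}}
Let $o$ be the point given by Lemma \ref{lem-test}, and let $a$ be the function of Lemma \ref{lem-a}.
Using \eqref{eq-grad}, \eqref{eq-Wa} and Proposition \ref{prop-key} in turn, we obtain
\begin{align*}
\HM(\lambda_1,\dots,\lambda_{m-1})
&\le\frac1{V(M)}\int_M\frac{m-1+u^2}{s^2}\\
&\le\frac1{V(M)}\int_M\frac{W_a(u)}{s^2}-\frac1{175\,V(M)}\int_M\frac{(1-u)^2}{s^2}\\
&\le m\Bigl(\frac{V(\Sp^m)}{V(M)}\Bigr)^{2/m}-\frac1{175\,V(M)}\int_M\frac{(1-u)^2}{s^2}.
\end{align*}
Since $|\nu-\partial_r|^2=2(1-u)$, this is \eqref{eq-rem}, and \eqref{eq-main} follows.

\subsection{Equality in \eqref{eq-main}}
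Suppose that the second inequality in \eqref{eq-main} is an equality.
Then \eqref{eq-rem} forces $u=1$ almost everywhere.
By \eqref{eq-u}, the gradient of the Lipschitz function $\rho$ vanishes almost everywhere on $\Sp^m$.
Hence $\rho$ is constant, and $M$ is a geodesic sphere centered at $o$.

Conversely, a geodesic sphere of radius $r_0$ is isometric to the Euclidean sphere of radius $R=s(r_0)$.
It has $V(M)=R^mV(\Sp^m)$ and $\lambda_1=\dots=\lambda_{m+1}=m/R^2$, so both inequalities in \eqref{eq-main} are equalities.
This completes the proof of Theorem \ref{thm-main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The isoperimetric inequality gives $V(\partial K)\ge V(\partial B)$.
So the right side of \eqref{eq-main} for $M=\partial K$ is at most $\lambda_1(\partial B)$.
Equality in the corollary requires equality in the second inequality of \eqref{eq-main}, and then $K$ is a geodesic ball.
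The converse is clear.
\end{proof}

\section{Proofs in dimensions three and four}\label{Sect-5}
\begin{proof}[Proof of Theorem \ref{thm-low}]
By Lemma \ref{lem-test}, \eqref{eq-grad} and Proposition \ref{prop-key}, it is enough to find an admissible function $a$ such that
\begin{equation}\label{eq-low}
m-1+u^2\le C_mW_a(u)\quad\text{on }[0,1].
\end{equation}
The two functions below are increasing with values in $(0,1]$, so only \eqref{eq-adm} and \eqref{eq-low} have to be checked.

\smallskip
\textbf{The case $m=4$.}
Take $a=(2+u)/3=1-y/3$.
After multiplication by $a$, condition \eqref{eq-adm} becomes $2a^3-2ua-q/3\ge0$.
This holds because
\[
2a^3-2ua-\frac q3=\frac{y^2}{3}-\frac{2y^3}{27}.
\]
Next, $aW_a=2+2ua^2\ge2$, and
\[
(3+u^2)a-aW_a=\frac{y^2(1-y)}9\le\frac4{243}\le\frac2{243}\,aW_a .
\]
This is \eqref{eq-low} with $C_4=245/243$.

\smallskip
\textbf{The case $m=3$.}
Take $a=b^2$ with $b=(4+u)/5=1-y/5$.
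After multiplication by $b/2$, condition \eqref{eq-adm} becomes $b^4-ub-q/5\ge0$.
This holds because
\[
b^4-ub-\frac q5=\frac{6y^2}{25}-\frac{4y^3}{125}+\frac{y^4}{625}.
\]
For $u\in[0,1]$ we have
\[
16+18u+8u^2+u^3\le32+24u+6u^2+\tfrac12u^3=\tfrac12(4+u)^3\le64\,b^3 .
\]
Hence
\[
25(2+u^2)a=32+u(16+18u+8u^2+u^3)\le32(1+2ub^3)=32\,aW_a ,
\]
which is \eqref{eq-low} with $C_3=32/25$.
\end{proof}

\begin{rem}
The constants $C_3$ and $C_4$ have not been optimized, but no admissible function gives $C_m=1$ for $m\le4$.
To see this, let $a$ be admissible and write $\Lambda=a^{-m/2}=1+\beta y+o(y)$ as $y\to0$.
Then \eqref{eq-adm2} and $a'\ge0$ give $0\le\beta\le m/(m+2)$, while Taylor's formula gives
\[
W_a(u)-(m-1+u^2)=\Bigl(\frac{m-2}{m}\,\beta(2+\beta)-1\Bigr)y^2+o(y^2).
\]
The coefficient of $y^2$ is at most $(m-2)(3m+4)/(m+2)^2-1$, which is negative for $m=3$ and $m=4$.
A proof of \eqref{eq-Her} in these dimensions would therefore need either other test functions or a consequence of convexity beyond Proposition \ref{prop-key}.
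\end{rem}

\end{document}
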